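\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\renewcommand{\thesubsubsection}{\thesection.\arabic{subsubsection}}
\numberwithin{subsubsection}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{maincor}{Corollary}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{fact}[subsubsection]{Fact}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}

\title[The quaternionic Berry--Robbins problem]{On the Berry--Robbins problem\\with a quaternionic flag manifold as target}
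\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Atiyah proved, in answer to a question of Berry and Robbins, that the space of configurations of $n$ points in $\RR^3$ admits a permutation-equivariant map to the complex flag manifold $U(n)/U(1)^n$. The quaternionic form of the question asks for such a map from configurations in $\RR^5$ to $Sp(n)/Sp(1)^n$.

We prove that the quaternionic map does not exist for any $n\geq 3$. More generally, we determine all pairs $(d,n)$ for which configurations of $n$ points in $\RR^d$ map equivariantly to the real, complex or quaternionic flag manifold. The list contains one sporadic solution, for four points in $\RR^4$.

We also measure the failure. To attach orthogonal quaternionic lines to $n$ points in $\RR^5$, one needs an ambient space of dimension $2n-O(\log n)$, and exactly $2n-1$ when $n$ is a power of a prime $p\geq 5$.
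\end{abstract}

\maketitle

\section*{Introduction}

Recall that the configuration space $F_n(\RR^d)$ consists of the $n$-tuples of distinct points of $\RR^d$. For $\KK=\RR,\CC,\HH$, we write $\Fl_n(\KK^N)$ for the manifold of $n$-tuples of mutually orthogonal $\KK$-lines in $\KK^N$. The symmetric group $\Sigma_n$ acts freely on both spaces.

In their study of the relation between spin and statistics, Berry and Robbins \cite{BerryRobbins} asked whether there is a continuous equivariant map
\begin{equation*}
F_n(\RR^3)\longrightarrow\Fl_n(\CC^n)=U(n)/U(1)^n .
\end{equation*}
Atiyah \cite{AtiyahParticles} showed that there is one for every $n$. He also proposed an explicit formula, which is the subject of the Atiyah--Sutcliffe conjectures \cite{AtiyahConfigurations,AtiyahSutcliffe}. Atiyah and Bielawski \cite{AtiyahBielawski} extended the existence theorem to the flag manifolds $G/T$ of all compact connected Lie groups, and Malkoun \cite{Malkoun} gave conjectural formulas for the classical groups. In all these results the points move in $\RR^3$ and the target is a quotient by a maximal torus.

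\medskip
The dimension $3$ is tied to the field $\CC$. Indeed, let $k=\dim_{\RR}\KK$. For $n=2$, the source has the homotopy type of $S^{d-1}$ and the target is $\KK P^1=S^k$, both with the antipodal action. The natural dimension is therefore $d=k+1$. In the real case, a map $F_n(\RR^2)\rightarrow O(n)/O(1)^n$ does exist for all $n$. There remains the quaternionic problem: is there an equivariant map
\begin{equation*}
F_n(\RR^5)\longrightarrow\Fl_n(\HH^n)=Sp(n)/Sp(1)^n\ ?
\end{equation*}
We make no claim to the question, but we know of no earlier answer. Our first result settles it, together with the same question in every dimension:

\begin{mainthm}\label{Result:Classification}
Let $n\geq 2$ and $d\geq 1$. A continuous $\Sigma_n$-equivariant map $F_n(\RR^d)\rightarrow\Fl_n(\KK^n)$ exists in the following cases, and in no other:
\begin{enumerate}
\item $\KK=\RR$ and $d\leq 2$;
\item $\KK=\CC$ and $d\leq 3$;
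\item $\KK=\HH$ and either $d\leq 3$, or $n=2$ and $d\leq 5$, or $d=n=4$.
\end{enumerate}
\end{mainthm}

Thus the quaternionic problem has a negative answer for every $n\geq 3$. The case $d=n=4$ is isolated: in $\RR^4$, there is no solution for three points and none for five or more.

\medskip
When there is no solution, one can enlarge the ambient space. Let $N_{\KK}(d,n)$ be the least $N$ for which there is an equivariant map $F_n(\RR^d)\rightarrow\Fl_n(\KK^N)$. Let $s_p(n)$ be the sum of the digits of $n$ in base $p$, and let $s(n)$ be the minimum of $s_p(n)$ over all primes $p$.

\begin{mainthm}\label{Result:Dimension}
Let $\KK=\CC$ or $\HH$, let $d\geq 4$ and put $m=\lfloor(d-1)/2\rfloor$. For every prime $p\geq 5$ such that $p>m+1$, we have
\begin{equation*}
N_{\KK}(d,n)\geq n+\frac{2m\,(n-s_p(n))}{k}.
\end{equation*}
If $d$ is odd, then we also have
\begin{equation*}
N_{\KK}(d,n)\leq n+\frac{2m\,(n-s(n))}{k}.
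\end{equation*}
\end{mainthm}

For odd $d$, the two bounds differ by $O(\log n)$. They coincide when $s(n)$ is attained at a prime $p>m+1$. In the dimension of the quaternionic problem, we obtain:

\begin{maincor}
We have $N_{\HH}(5,n)=2n-O(\log n)$, and $N_{\HH}(5,n)=2n-1$ if $n>1$ is a power of a prime $p\geq 5$.
\end{maincor}

We do not determine $N_{\KK}(d,n)$ for all $n$. For even $d$ we do not determine its asymptotic value, and we do not treat the octonionic flag manifold $F_4/Spin(8)$.

\medskip
An equivariant map to a flag manifold amounts to a line bundle $\ell$, on the space of configurations with one marked point, together with an embedding of its direct image $\pi_*\ell$ in a trivial bundle. If $\ell$ is trivial, then $\pi_*\ell$ is the permutation bundle of the configuration space, which has been much studied. Its order is the subject of \cite{CCKN}. Its inverse characteristic classes are the main tool in the theory of $k$-regular maps \cite{CohenHandel,Chisholm}, and our calculation of inverse Chern classes is of the same kind as those of Blagojevi\'c, Cohen, L\"uck and Ziegler \cite{BCLZ}. The appearance of digit sums goes back to Vassiliev \cite{Vassiliev} and Karasev \cite{Karasev}.

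The additional difficulty here is the freedom to choose $\ell$. This freedom matters, since the complex permutation bundle is not trivial for $d=3$ and yet Atiyah's map exists. We show that, for $d\geq 4$, no choice of $\ell$ changes the Chern classes of $\pi_*\ell$ modulo a prime $p$ with $5\leq p\leq n$. For four points there is no such prime, and a suitable quaternionic line bundle cancels the obstruction at $3$.

We analyze the line bundle $\ell$ in \S\ref{LineBundles}. We prove Theorem~\ref{Result:Dimension} in \S\ref{InverseClasses} and Theorem~\ref{Result:Classification} in \S\ref{Classification}. In a last section, we apply these results to rules that produce $n$ lines in $\KK^n$ without being required to produce independent ones. For $d\geq 4$, every such rule has a rank defect of order at least $\sqrt{n}$ at some configuration, and this order is optimal.

\section*{Conventions and background}

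All maps are continuous. We write $B_n(\RR^d)=F_n(\RR^d)/\Sigma_n$ for the unordered configuration space. We write $Y_n(\RR^d)=F_n(\RR^d)/\Sigma_{n-1}$, where $\Sigma_{n-1}$ is the stabilizer of the index $1$, for the space of configurations with a marked point. The projection $\pi: Y_n(\RR^d)\rightarrow B_n(\RR^d)$ is an $n$-sheeted covering. We drop $\RR^d$ from the notation when the dimension is fixed.

If $q: X'\rightarrow X$ is a finite covering and $E$ is a vector bundle on $X'$, then the direct image $q_*E$ has fiber $\bigoplus_{q(x')=x}E_{x'}$ at $x$. The permutation bundle is the real bundle $\xi_n=\pi_*\RR$ on $B_n$. We write $c(E)$ for the total Chern class of a complex bundle, and $c(\xi_n)$ for that of $\xi_n\otimes\CC$.

Quaternionic vector spaces are right modules. We view a quaternionic bundle as a complex bundle by restricting scalars. Thus a quaternionic line bundle has total Chern class $1+c_2$, and $c(\xi_n\otimes\HH)=c(\xi_n)^2$. For $\KK=\CC,\HH$, we put $e=k/2$, so that $c(\xi_n\otimes\KK)=c(\xi_n)^e$ in both cases.

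\medskip
The cyclic group of prime order $p$ is denoted by $C_p$. A regular $C_p$-covering has a characteristic class $t\in H^2(-;\FF_p)$, the reduction of the first Chern class of the line bundle attached to a faithful character. The bundle attached to the regular representation has total Chern class $\prod_{a\in\FF_p}(1+at)=1-t^{p-1}$ modulo $p$. We also use the classical vanishing $H^i(\Sigma_r;\FF_p)=0$ for $0<i<2p-3$ and all $r$ (see \cite{Nakaoka}).

\section{Equivariant maps and direct images of line bundles}\label{LineBundles}

In this section we translate the problem into the language of vector bundles, and we show that the choice of a line bundle is usually invisible modulo $p$. We rely on the following properties of configuration spaces:

\begin{fact}[{see \cite{Cohen,BlagojevicZiegler,BLZ}}]\label{LineBundles:Configurations}
Let $d\geq 3$.
\begin{enumerate}
\item\label{Spine} The space $F_n(\RR^d)$ retracts by an equivariant deformation onto a finite free $\Sigma_n$-simplicial complex of dimension $(d-1)(n-1)$.
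\item\label{Generators} The space $F_n(\RR^d)$ is $(d-2)$-connected, and its cohomology is free and concentrated in degrees divisible by $d-1$. The group $H^{d-1}$ has a basis $\omega_{ij}$, $i<j$, where $\omega_{ij}$ is pulled back from $S^{d-1}$ by the direction of $x_j-x_i$. We have $\omega_{ji}=(-1)^d\omega_{ij}$.
\item\label{Height} For an odd prime $p$, the class $t^a\in H^{2a}(F_p(\RR^d)/C_p;\FF_p)$ is non-zero if and only if $2a\leq(d-1)(p-1)$.
\end{enumerate}
\end{fact}

\subsubsection{The line bundle of an equivariant map}\label{LineBundles:Translation}
Let $P(\KK^N)$ be the space of $\KK$-lines in $\KK^N$. An equivariant map $f=(f_1,\dots,f_n): F_n\rightarrow P(\KK^N)^n$ is determined by $f_1$, which can be any map $Y_n\rightarrow P(\KK^N)$. Let $\ell$ be the pullback of the tautological line bundle along $f_1$. Adding up the inclusions of the $n$ lines gives a bundle map
\begin{equation*}
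\varphi: \pi_*\ell\longrightarrow B_n\times\KK^N ,
\end{equation*}
whose image at a configuration is the span of these lines. If $f$ takes values in $\Fl_n(\KK^N)$, then $\varphi$ is injective.

Conversely, let $\ell$ be any $\KK$-line bundle on $Y_n$ and let $\varphi$ be an injective bundle map as above. We choose a metric on $\ell$ and give $\pi_*\ell$ the orthogonal sum metric. The map $\varphi(\varphi^*\varphi)^{-1/2}$ is an isometric embedding. It carries the $n$ summands of each fiber to orthogonal lines, and so defines an equivariant map $F_n\rightarrow\Fl_n(\KK^N)$.

In particular, \emph{an equivariant map $F_n\rightarrow\Fl_n(\KK^n)$ exists if and only if $\pi_*\ell$ is trivial for some $\KK$-line bundle $\ell$ on $Y_n$.}

\subsubsection{Recollections on the multiplicative transfer}\label{LineBundles:Norm}
An $r$-sheeted covering $q: X'\rightarrow X$ has a norm map $\Nm_q: H^{2i}(X';\FF_p)\rightarrow H^{2ri}(X;\FF_p)$, which is natural and multiplicative (see \cite{Evens,FultonMacPherson}). The norm of the Euler class of a complex bundle $E$ is the Euler class of $q_*E$.

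We apply this property to $E\otimes\mathcal{O}(1)$ on $X'\times\CC P^{\infty}$. Let $z$ be the first Chern class of $\mathcal{O}(1)$ and let $b$ be the rank of $E$. We obtain the identity
\begin{equation}\label{NormFormula}
\sum_i c_i(q_*E)\,z^{rb-i}=\Nm_q\Bigl(\sum_i c_i(E)\,z^{b-i}\Bigr)\qquad\text{modulo $p$}.
\end{equation}

Suppose now that $q$ is a regular $C_p$-covering. Then $q^*\Nm_q(u)$ is the product of the $p$ translates of $u$, and $\Nm_q(z)=z^p-t^{p-1}z$. Moreover, the difference $\Nm_q(u+v)-\Nm_q(u)-\Nm_q(v)$ is the ordinary transfer of a polynomial in the translates of $u$ and $v$.

\begin{lemm}\label{LineBundles:TrivialClasses}
Let $q: X'\rightarrow X$ be a finite covering and let $E$ be a complex bundle of rank $b$ on $X'$. If $c(E)=1$ modulo a prime $p$, then $c(q_*E)=c(q_*\CC)^b$ modulo $p$.
\end{lemm}

\begin{proof}
The right-hand side of (\ref{NormFormula}) is the same for $E$ as for the trivial bundle of rank $b$.
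\end{proof}

In Atiyah's explicit formula, the line bundle attached to $x_1$ is a tensor product of Hopf bundles, one for each direction $x_j-x_1$. Quaternionic line bundles have no tensor product. The next lemma shows that nothing can replace it.

\begin{lemm}\label{LineBundles:Degree}
Let $n\geq 3$ and let $\ell$ be a quaternionic line bundle on $Y_n(\RR^5)$. The pullback of $c_2(\ell)$ to $F_n(\RR^5)$ has the form $a\,(\omega_{12}+\dots+\omega_{1n})$, where the integer $a$ is divisible by every prime $p\leq 2n-3$.
\end{lemm}

\begin{proof}
The pullback is invariant under $\Sigma_{n-1}$. For $i,j\geq 2$, the transposition $(i\,j)$ changes the sign of $\omega_{ij}$ and exchanges $\omega_{1i}$ with $\omega_{1j}$. This gives the stated form.

Put $r=n-1\geq 2$ and consider the map
\begin{equation*}
(S^4)^{r}\longrightarrow F_n(\RR^5),\qquad(u_2,\dots,u_n)\longmapsto(0,2u_2,\dots,nu_n).
\end{equation*}
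It pulls $\omega_{1j}$ back to the generator $\sigma_j$ of the corresponding factor. The Chern roots of $\ell$ are $\pm x$, with $x^2=-c_2(\ell)$. The top component of the Chern character of $\ell$ on $(S^4)^r$ is therefore
\begin{equation*}
\frac{2\,(-c_2(\ell))^{r}}{(2r)!}
=\pm\frac{2\,r!\,a^{r}}{(2r)!}\,\sigma_2\cdots\sigma_n
=\pm\frac{a^{r}}{2^{r-1}\cdot 1\cdot 3\cdots(2r-1)}\,\sigma_2\cdots\sigma_n .
\end{equation*}
By Bott's integrality theorem, the Chern character is integral on a product of even-dimensional spheres. Hence every prime factor of the last denominator divides $a$.
\end{proof}

\begin{prop}\label{LineBundles:Invisibility}
Let $d\geq 4$ and let $\ell$ be a $\KK$-line bundle on $Y_n(\RR^d)$. We have $c(\pi_*\ell)=c(\xi_n)^e$ modulo $p$ in each of the following cases:
\begin{enumerate}
\item\label{CaseComplex} $\KK=\CC$ and $p$ is odd;
\item\label{CaseQuaternionic} $\KK=\HH$ and $5\leq p\leq n$;
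\item\label{CaseThree} $\KK=\HH$, $d=4$ and $p=n=3$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{LineBundles:TrivialClasses}, it is enough to show that $c(\ell)=1$ modulo $p$. We use the spectral sequence
\begin{equation*}
H^i(\Sigma_{n-1};H^j(F_n;\FF_p))\ \Longrightarrow\ H^{i+j}(Y_n;\FF_p).
\end{equation*}
The space $F_n$ is $2$-connected, so $H^2(Y_n;\FF_p)=H^2(\Sigma_{n-1};\FF_p)$. This group is zero for odd $p$, which proves case (\ref{CaseComplex}).

In cases (\ref{CaseQuaternionic}) and (\ref{CaseThree}) we have $H^4(\Sigma_{n-1};\FF_p)=0$. The only other row that can contribute to total degree $4$ is $j=d-1$, and it does not contribute when $d\geq 6$.

For $d=4$, the module $H^3(F_n;\FF_p)$ is the permutation module on unordered pairs of indices. The stabilizers in $\Sigma_{n-1}$ are generated by transpositions, so they have no non-trivial homomorphism to $\FF_p$. By Shapiro's lemma, $H^1(\Sigma_{n-1};H^3(F_n;\FF_p))=0$. Thus $H^4(Y_n;\FF_p)=0$.

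For $d=5$, the group $H^4(Y_n;\FF_p)$ injects into $H^4(F_n;\FF_p)$. Since $p\leq n\leq 2n-3$, the image of $c_2(\ell)$ is zero by Lemma~\ref{LineBundles:Degree}.
\end{proof}

\section{Inverse Chern classes and the dimension of the ambient space}\label{InverseClasses}

We now prove Theorem~\ref{Result:Dimension}. The lower bound comes from a non-zero inverse Chern class in the highest degree that the homology of $B_n$ allows. For the upper bound, we check that all obstruction groups lie above the top degree of this homology.

\subsubsection{Iterated configurations}\label{InverseClasses:Iterated}
Fix $m\geq 1$ and an odd prime $p$, and put $\Phi=F_p(\RR^{2m+1})$. We define spaces $Z_j$ by
\begin{equation*}
Z_0=*,\qquad Z_{j+1}=\Phi\times_{C_p}(Z_j)^p .
\end{equation*}
By Fact~\ref{LineBundles:Configurations}(\ref{Spine}), the space $Z_j$ has the homotopy type of a finite complex of dimension $h_j=2m(p^j-1)$. Note that $h_{j+1}=2m(p-1)+ph_j$.

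We construct maps $Z_j\rightarrow B_{p^j}(\RR^{2m+1})$ by induction, identifying $\RR^{2m+1}$ with its open unit ball. Given $(x_1,\dots,x_p)\in\Phi$ and $p$ configurations, we shrink the $i$th configuration into the ball centered at $x_i$ whose radius is one third of the least distance between the $x_i$.

Let $\zeta_j$ be the pullback of $\xi_{p^j}\otimes\CC$ to $Z_j$. Let $q: \Phi\times(Z_j)^p\rightarrow Z_{j+1}$ be the quotient map. For a bundle $E$ on $Z_j$, we write $\Ind E$ for the direct image under $q$ of the pullback of $E$ from the first factor $Z_j$. Similarly, we write $\Nm(u)$ for the norm of the pullback of a class $u$ from that factor. By construction, $\zeta_{j+1}=\Ind\zeta_j$.

\begin{lemm}\label{InverseClasses:PrimePowers}
Let $e\in\{1,2\}$ and suppose that $p>m+1$. The class $c(\zeta_j)^{-e}$ has a non-zero component in $H^{h_j}(Z_j;\FF_p)$ for every $j\geq 0$.
\end{lemm}

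\begin{proof}
The case $j=0$ is trivial. Assume the result for $j$, and choose a bundle $\eta$ on $Z_j$ such that $\eta\oplus\zeta_j^{\oplus e}$ is trivial, of rank $M$ say. Then $\eta$ has rank $b=M-ep^j$ and total Chern class $c(\zeta_j)^{-e}$. By assumption, $u=c_{h_j/2}(\eta)$ is non-zero.

Put $y=t^{p-1}$. We apply (\ref{NormFormula}) and the rules of \S\ref{LineBundles:Norm}, and then set $z=1$. This gives
\begin{equation*}
c(\Ind\eta)=\sum_i\Nm(c_i(\eta))\,(1-y)^{b-i}+\theta ,
\end{equation*}
where $\theta$ is the transfer of a class pulled back from $(Z_j)^p$. The components of $\theta$ have degree at most $ph_j<h_{j+1}$. Moreover $t\theta=0$, because $q^*t=0$.

The sum $\Ind\eta\oplus\zeta_{j+1}^{\oplus e}=\Ind\CC^M$ has total Chern class $(1-y)^M$. Therefore
\begin{equation*}
c(\zeta_{j+1})^{-e}=\sum_i\Nm(c_i(\eta))\,(1-y)^{-ep^j-i}+\theta .
\end{equation*}
We have $c_i(\eta)=0$ for $2i>h_j$, and $y^{m+1}=0$ by Fact~\ref{LineBundles:Configurations}(\ref{Height}). So the only term of degree $h_{j+1}$ has $i=m(p^j-1)$ and involves $y^m$. It is equal to
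\begin{equation*}
\binom{ep^j+i+m-1}{m}\,y^m\Nm(u)=\binom{(m+e)p^j-1}{m}\,y^m\Nm(u).
\end{equation*}
For $j=0$, the binomial coefficient is $1$ or $m+1$. For $j\geq 1$, it is congruent to $(-1)^m$ modulo $p$, since $m<p$. In both cases it is non-zero in $\FF_p$.

It remains to see that $y^m\Nm(u)\neq 0$. We use the Serre spectral sequence of the bundle $(Z_j)^p\rightarrow Z_{j+1}\rightarrow\Phi/C_p$. The base has dimension $2m(p-1)$ and the fiber has dimension $ph_j$, up to homotopy. No differential enters or leaves the top corner, so
\begin{equation*}
H^{h_{j+1}}(Z_{j+1};\FF_p)=H^{2m(p-1)}\bigl(\Phi/C_p;H^{h_j}(Z_j;\FF_p)^{\otimes p}\bigr).
\end{equation*}
Our class corresponds to $y^m\cdot u^{\otimes p}$. The element $u^{\otimes p}$ spans a trivial direct summand of the coefficient module, and $y^m\neq 0$ by Fact~\ref{LineBundles:Configurations}(\ref{Height}).
\end{proof}

\begin{prop}\label{InverseClasses:LowerBound}
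The lower bound of Theorem~\ref{Result:Dimension} holds.
\end{prop}

\begin{proof}
If $p>n$, then $s_p(n)=n$ and the bound is trivial. Let $p\leq n$, and write $n=p^{j_1}+\dots+p^{j_s}$ with $s=s_p(n)$. Placing configurations side by side gives a map
\begin{equation*}
Z_{j_1}\times\dots\times Z_{j_s}\longrightarrow B_n(\RR^{2m+1})\subset B_n(\RR^d),
\end{equation*}
which pulls $\xi_n\otimes\CC$ back to the external sum of the $\zeta_{j_i}$. By Lemma~\ref{InverseClasses:PrimePowers} and the K\"unneth formula, the class $c(\xi_n)^{-e}$ has a non-zero component modulo $p$ in degree $\sum_ih_{j_i}=2m(n-s)$.

Suppose that there is an equivariant map $F_n(\RR^d)\rightarrow\Fl_n(\KK^N)$. By \S\ref{LineBundles:Translation}, the associated bundle $\pi_*\ell$ has a complement $\eta$ in the trivial bundle $\KK^N$, of complex rank $e(N-n)$. By Proposition~\ref{LineBundles:Invisibility}, we have $c(\eta)=c(\xi_n)^{-e}$ modulo $p$. Hence $e(N-n)\geq m(n-s)$, which is the required inequality.
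\end{proof}

For the upper bound, we use the following part of Cohen's calculation of the homology of configuration spaces:

\begin{fact}[{see \cite{Cohen}}]\label{InverseClasses:Homology}
Let $d\geq 3$ be odd and let $p$ be any prime. The ring $\bigoplus_nH_*(B_n(\RR^d);\FF_p)$, with the product given by juxtaposition, is generated by the classes that belong to the spaces $B_{p^j}(\RR^d)$, $j\geq 0$.
\end{fact}

\begin{prop}\label{InverseClasses:UpperBound}
The upper bound of Theorem~\ref{Result:Dimension} holds.
\end{prop}

\begin{proof}
Put $h=(d-1)(n-s(n))$. A product of $r$ generators that lies in the homology of $B_n$ has degree at most $(d-1)(n-r)$, by Fact~\ref{LineBundles:Configurations}(\ref{Spine}). We have $r\geq s_p(n)$, since $n$ is then a sum of $r$ powers of $p$. Hence $H_i(B_n;\FF_p)=0$ for all $i>h$ and all primes $p$. As $B_n$ is a finite complex up to homotopy, the universal coefficient theorem gives $H^i(B_n;A)=0$ for all $i>h$ and all abelian groups $A$.

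We take $\ell$ trivial and put $r=\lfloor h/k\rfloor$. The isometric embeddings of $\xi_n\otimes\KK$ in the trivial bundle $\KK^{n+r}$ are the sections of a bundle over $B_n$. Its fiber is the Stiefel manifold of $n$-frames in $\KK^{n+r}$, which is simple and $(k(r+1)-2)$-connected. Its structure group, $U(n)$ or $Sp(n)$, is connected. The obstructions to a section therefore lie in cohomology groups with constant coefficients, in degrees at least $k(r+1)>h$. These groups vanish, and we conclude by \S\ref{LineBundles:Translation}.
\end{proof}

Propositions~\ref{InverseClasses:LowerBound} and~\ref{InverseClasses:UpperBound} prove Theorem~\ref{Result:Dimension}. The corollary is the case $d=5$, $k=4$, where we use $s_5(n)=O(\log n)$.\qed

\section{The classification of the solutions}\label{Classification}

We turn to Theorem~\ref{Result:Classification}. A solution in $\RR^d$ restricts to a solution in every smaller dimension, so we only examine the extreme cases. We first rule out the pairs that are not on the list.

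\begin{lemm}\label{Classification:OddPrimes}
Let $n\geq 3$. There is no equivariant map $F_n(\RR^d)\rightarrow\Fl_n(\KK^n)$ if $(\KK,d)=(\RR,3)$, if $(\KK,d)=(\CC,4)$, or if $(\KK,d)=(\HH,4)$ and $n\neq 4$.
\end{lemm}

\begin{proof}
The quaternionic case with $n\geq 5$ follows from Theorem~\ref{Result:Dimension} with $p=5$.

In the other cases we work modulo $3$. Let $\ell$ be any $\KK$-line bundle on $Y_n$. If $\KK=\RR$, then $2c_1(\ell\otimes\CC)=0$, so $c(\pi_*\ell\otimes\CC)=c(\xi_n)$ by Lemma~\ref{LineBundles:TrivialClasses}. If $\KK=\CC$, or if $\KK=\HH$ and $n=3$, then $c(\pi_*\ell)=c(\xi_n)^e$ by Proposition~\ref{LineBundles:Invisibility}.

Adding $n-3$ fixed points to a configuration in a ball gives a map $F_3(\RR^3)/C_3\rightarrow B_n(\RR^d)$, which pulls $c(\xi_n)$ back to $1-t^2$. By Fact~\ref{LineBundles:Configurations}(\ref{Height}), we have $t^2\neq 0$, so neither $1-t^2$ nor its square equals $1$. Hence $\pi_*\ell$ is not trivial.
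\end{proof}

\begin{lemm}\label{Classification:FourInFive}
There is no equivariant map $F_4(\RR^5)\rightarrow\Fl_4(\HH^4)$.
\end{lemm}

\begin{proof}
Suppose that $f=(f_1,\dots,f_4)$ is such a map. Fix two distinct points $b,b'$ outside the closed unit ball, and consider
\begin{equation*}
g: S^4\longrightarrow F_4(\RR^5),\qquad g(u)=(u,-u,b,b').
\end{equation*}
The antipodal map exchanges $f_1g$ with $f_2g$, and it preserves $f_3g$ and $f_4g$. Let $q: S^4\rightarrow\RR P^4$ be the double covering and let $\lambda$ be the line bundle on $S^4$ defined by $f_1g$. The trivial bundle $\HH^4$ on $\RR P^4$ then splits as
\begin{equation*}
q_*\lambda\oplus\lambda_3\oplus\lambda_4 ,
\end{equation*}
where $\lambda_3$ and $\lambda_4$ are the line bundles defined by $f_3g$ and $f_4g$.

We can move $(b,b')$ to $(b',b)$ through pairs of distinct points outside the ball. Since $f_3(u,-u,b',b)=f_4(u,-u,b,b')$, this motion shows that $\lambda_3\cong\lambda_4$. Hence $c_2(q_*\lambda)=-2c_2(\lambda_3)$ is zero modulo $2$.

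On the other hand, $c_2(\lambda)$ is even by Lemma~\ref{LineBundles:Degree}. So Lemma~\ref{LineBundles:TrivialClasses} gives $c(q_*\lambda)=c(q_*\CC)^2=(1+w^2)^2$ modulo $2$, where $w$ generates $H^1(\RR P^4;\FF_2)$. Thus $c_2(q_*\lambda)=w^4\neq 0$, a contradiction.
\end{proof}

\subsubsection{Flat bundles in quaternionic $K$-theory}\label{Classification:FlatBundles}
We now prepare the construction of the sporadic solution. Let $KSp(X)$ be the Grothendieck group of quaternionic bundles on $X$, which is a module over $KO(X)$.

We use the usual transfer principle. Let $X$ be a connected finite complex, up to homotopy, and let $q: X'\rightarrow X$ be a covering of degree prime to $p$. \emph{If $x\in KSp(X)$ satisfies $q^*x=0$, then $x$ vanishes in $KSp(X)_{(p)}$.} Indeed, $q_*q^*x=[q_*\RR]\cdot x$. The class $[q_*\RR]$ is the sum of $\deg q$ and a nilpotent element, so it is invertible in $KO(X)_{(p)}$.

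Let $F=F_4(\RR^4)$, with $\RR^4=\HH$. For a subgroup $G\subset\Sigma_4$, we identify a virtual real representation of $G$ with the associated virtual bundle on $F/G$. We write $\alpha\equiv\beta$ \emph{over $G$} if $\alpha\otimes\HH=\beta\otimes\HH$ in $KSp(F/G)$. This relation is preserved by restriction, by induction (which corresponds to direct images) and by multiplication by a representation.

We consider the subgroups
\begin{equation*}
E=\langle(1\,2),(3\,4)\rangle\ \subset\ D=\langle(1\,2),(3\,4),(1\,3)(2\,4)\rangle\ \subset\ \Sigma_4 .
\end{equation*}
The group $D$ has index $3$ in $\Sigma_4$.

\begin{lemm}\label{Classification:PrimeTwo}
We have $\xi_4\equiv 4$ over $D$.
\end{lemm}

\begin{proof}
Define two functions from $F$ to the unit quaternions by
\begin{equation*}
u=\frac{x_1-x_2}{|x_1-x_2|},\qquad v=\frac{x_3-x_4}{|x_3-x_4|}.
\end{equation*}
Let $\varepsilon_1$ and $\varepsilon_2$ be the characters of $E$ by which $u$ and $v$ transform. Left multiplication by $u$ trivializes the quaternionic bundle $\varepsilon_1\otimes\HH$, and left multiplication by $uv$ trivializes $\varepsilon_1\varepsilon_2\otimes\HH$. Thus
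\begin{equation}\label{KleinRelation}
\varepsilon_1\equiv 1\equiv\varepsilon_1\varepsilon_2\qquad\text{over $E$}.
\end{equation}

Let $V=\xi_4-1$ be the standard representation of $\Sigma_4$, and let $U$ be the irreducible representation of dimension $2$. By Pieri's rule,
\begin{equation*}
\Ind_E^{\Sigma_4}\varepsilon_1=V+V\otimes\sgn,\qquad
\Ind_E^{\Sigma_4}\varepsilon_1\varepsilon_2=\sgn+\,U+V\otimes\sgn .
\end{equation*}
So (\ref{KleinRelation}) gives $V\equiv\sgn+\,U$ over $\Sigma_4$. The restriction of $U$ to $D$ is $1+\sgn$. Therefore $\xi_4-4\equiv 2(\sgn-1)$ over $D$, and it remains to prove that $2(\sgn-1)\equiv 0$ over $D$.

Let $\chi$ be the character of $D$ with kernel $E$. The character $\varepsilon_1\varepsilon_2$ is the restriction of $\sgn$. Inducing the relation $\varepsilon_1\varepsilon_2\equiv 1$ from $E$ to $D$, we get
\begin{equation}\label{FirstRelation}
(1+\chi)(\sgn-1)\equiv 0\qquad\text{over $D$}.
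\end{equation}

For a second relation, let $D$ act on the real vector space $\HH$ through $D/E$, by quaternionic conjugation $\kappa$. This representation is $1+3\chi$. For $x\in F$, define a real linear automorphism of $\HH$ by $R_x(h)=u\,h\,\bar v$. The transpositions $(1\,2)$ and $(3\,4)$ change $R_x$ into $-R_x$. The even permutation $(1\,3)(2\,4)$ exchanges $u$ and $v$, and so changes $R_x$ into $\kappa R_x\kappa$. Thus $R$ defines an isomorphism between the bundles $1+3\chi$ and $(1+3\chi)\otimes\sgn$ on $F/D$. In particular,
\begin{equation}\label{SecondRelation}
(1+3\chi)(\sgn-1)\equiv 0\qquad\text{over $D$}.
\end{equation}
We subtract (\ref{FirstRelation}) from (\ref{SecondRelation}) and multiply by $\chi$. The result is $2(\sgn-1)\equiv 0$.
\end{proof}

\begin{prop}\label{Classification:Sporadic}
There is an equivariant map $F_4(\RR^4)\rightarrow\Fl_4(\HH^4)$.
\end{prop}

\begin{proof}
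Up to homotopy, the space $B_3(\RR^4)$ has dimension $6$. The fiber $Sp/Sp(1)$ of the map $BSp(1)\rightarrow BSp$ is $6$-connected. So the class $(4-\xi_3)\otimes\HH$, which has virtual rank one, is represented by a quaternionic line bundle on $B_3(\RR^4)$. Let $\ell$ be its pullback along the map $Y_4(\RR^4)\rightarrow B_3(\RR^4)$ that deletes the marked point. In $KSp(B_4(\RR^4))$ we have $[\pi_*\ell]-[\HH^4]=\rho\otimes\HH$, where
\begin{equation*}
\rho=4\xi_4-\Ind_{\Sigma_3}^{\Sigma_4}\xi_3-4=(\xi_4-4)-\Ind_{\Sigma_3}^{\Sigma_4}(\xi_3-3).
\end{equation*}
We show that $\rho\otimes\HH$ vanishes at every prime.

Let $L$ be the regular representation of $C_3\subset\Sigma_4$. The restriction of $\xi_4$ to $C_3$ is $L+1$. The representation $\Ind_{\Sigma_3}^{\Sigma_4}\xi_3$ permutes the twelve ordered pairs of distinct indices, on which $C_3$ acts freely, so its restriction is $4L$. Hence $\rho$ restricts to zero on $C_3$. This subgroup has index $8$, so $\rho\otimes\HH$ vanishes at every odd prime by the transfer principle.

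At the prime $2$, the class $(\xi_4-4)\otimes\HH$ vanishes by Lemma~\ref{Classification:PrimeTwo} and the transfer principle. Next, the pullback of $(\xi_3-3)\otimes\HH$ to the three-sheeted covering $F_3(\RR^4)/\Sigma_2$ of $B_3(\RR^4)$ is $(\sgn-1)\otimes\HH$. This class is zero, because left multiplication by $(x_1-x_2)/|x_1-x_2|$ trivializes $\sgn\otimes\HH$. So $(\xi_3-3)\otimes\HH$ vanishes at $2$, and so does the direct image of its pullback to $Y_4(\RR^4)$. Therefore $\rho\otimes\HH$ vanishes at $2$.

We conclude that $\pi_*\ell$ is stably trivial. The base has dimension $9$ up to homotopy, and $Sp/Sp(4)$ is $18$-connected. Hence $\pi_*\ell$ is trivial, and \S\ref{LineBundles:Translation} gives the required map.
\end{proof}

For completeness, we include an argument for the real case. It rests on Euler's classical identities, and we claim no novelty for the statement.

\begin{lemm}\label{Classification:Plane}
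There is an equivariant map $F_n(\RR^2)\rightarrow\Fl_n(\RR^n)$ for every $n$.
\end{lemm}

\begin{proof}
Identify $\RR^2$ with $\CC$, and put $P(z)=\prod_i(z-z_i)$ for a configuration $(z_1,\dots,z_n)$. Let $\ell$ be the real line bundle on $Y_n$ whose fiber is the line $\RR\sqrt{P'(z_1)}\subset\CC$. Then $\pi_*\ell$ is a positive definite real form of the complex bundle $\pi_*\CC$, equipped with the bilinear form $\sum_iw_iw'_i/P'(z_i)$.

Evaluation at the $z_i$ identifies $\pi_*\CC$ with the trivial bundle of polynomials of degree less than $n$. In the basis of monomials, the form has matrix $\bigl(\sum_iz_i^{a+b}/P'(z_i)\bigr)_{0\leq a,b<n}$. These entries are $0$ for $a+b<n-1$ and $1$ for $a+b=n-1$. Scaling the remaining entries to zero deforms the form, through non-degenerate forms, to a constant one. So the associated $O(n,\CC)$-bundle is trivial. The inclusion $O(n)\subset O(n,\CC)$ is a homotopy equivalence, and hence $\pi_*\ell$ is trivial.
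\end{proof}

The last ingredient is Atiyah's theorem:

\begin{fact}[{see \cite{AtiyahParticles}}]\label{Classification:Atiyah}
There is an equivariant map $F_n(\RR^3)\rightarrow\Fl_n(\CC^n)$ for every $n$.
\end{fact}

We can now finish. For $n=2$, the problem asks for an odd map $S^{d-1}\rightarrow S^k$, which exists if and only if $d\leq k+1$ by the Borsuk--Ulam theorem. Let $n\geq 3$. The maps listed in Theorem~\ref{Result:Classification} come from Lemma~\ref{Classification:Plane}, from Fact~\ref{Classification:Atiyah}, from its composite with the extension of scalars $\Fl_n(\CC^n)\rightarrow\Fl_n(\HH^n)$, and from Proposition~\ref{Classification:Sporadic}. All other cases are excluded by Lemmas~\ref{Classification:OddPrimes} and~\ref{Classification:FourInFive}. This proves Theorem~\ref{Result:Classification}.\qed

\section*{Applications}

Atiyah's explicit formula attaches to a configuration in $\RR^3$ a family of $n$ polynomials of degree less than $n$, each defined up to a scalar. The difficulty is then to decide whether these polynomials are linearly independent. Call any equivariant map $F_n(\RR^d)\rightarrow P(\KK^n)^n$ a \emph{rule}, and define its \emph{defect} to be the largest codimension, over all configurations, of the span of the $n$ lines.

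By \S\ref{LineBundles:Translation}, a rule of defect zero gives an equivariant map to the flag manifold. Theorem~\ref{Result:Classification} therefore shows that, for $n\geq 3$, any quaternionic version of Atiyah's formula in $\RR^5$ produces dependent lines at some configuration. The next theorem says how large the dependence must be:

\begin{mainthm}\label{Result:Defect}
Let $\KK=\CC$ or $\HH$ and let $d\geq 4$. If $p\geq 5$ is a prime such that $p(p-1)\leq n$, then every rule has defect at least $2(p-1)/k$. There is a rule of defect at most $\sqrt{(d-1)(n-1)/k}$.

Consequently, for fixed $d$, the least possible defect has order of magnitude $\sqrt{n}$.
\end{mainthm}

\begin{proof}
A rule gives a bundle map $\varphi: \pi_*\ell\rightarrow B_n\times\KK^n$ between bundles of equal rank, and its defect is the largest $\KK$-dimension of a kernel of $\varphi$. Let $\gamma_i$ be the component of degree $2i$ of $c(\pi_*\ell)^{-1}$. Suppose that all kernels have complex dimension less than $p-1$. The Thom--Porteous formula (see \cite[\S 14.4]{Fulton}) then gives
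\begin{equation*}
\det\bigl(\gamma_{p-1+j-i}\bigr)_{1\leq i,j\leq p-1}=0 .
\end{equation*}
(This consequence of the formula holds for continuous bundle maps. On the Grassmann bundle of complex $(p-1)$-planes $S\subset\pi_*\ell$, the map $\varphi$ defines a nowhere zero section of $\Hom_{\CC}(S,\KK^n)$. The determinant is the push-forward of the Euler class of this bundle.)

We reduce modulo $p$ and pull back along the map $(F_p(\RR^3)/C_p)^{p-1}\rightarrow B_n(\RR^d)$ that places $p-1$ configurations side by side and adds $n-p(p-1)$ fixed points. Let $y_i$ be the class $t^{p-1}$ of the $i$th factor. By Fact~\ref{LineBundles:Configurations}(\ref{Height}), we have $y_i\neq 0$ and $y_i^2=0$. By Proposition~\ref{LineBundles:Invisibility}, the class $c(\pi_*\ell)^{-1}$ becomes $\prod_i(1-y_i)^{-e}$.

In particular, $\gamma_i$ becomes zero unless $p-1$ divides $i$. The indices in the matrix run from $1$ to $2p-3$, so the matrix becomes diagonal. Its determinant becomes
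\begin{equation*}
\bigl(e\,(y_1+\dots+y_{p-1})\bigr)^{p-1}=e^{p-1}\,(p-1)!\;y_1\cdots y_{p-1}\neq 0 .
\end{equation*}
This contradiction shows that some kernel has complex dimension at least $p-1$, and hence $\KK$-dimension at least $2(p-1)/k$.

For the second assertion, we work over the quotient by $\Sigma_n$ of the complex of Fact~\ref{LineBundles:Configurations}(\ref{Spine}). Consider the section of $\Hom_{\KK}(\xi_n\otimes\KK,\KK^n)$ that sends each of the $n$ basis vectors to the same fixed non-zero vector. The $n\times n$ matrices of corank at least $r$ form a finite union of submanifolds of real codimension at least $kr^2$. If $kr^2>(d-1)(n-1)$, then by general position a small perturbation of the section avoids them. The images of the basis vectors remain non-zero, so they span lines. Composing with the equivariant retraction, we obtain a rule of defect less than $r$.

Finally, by Bertrand's postulate, for large $n$ there is a prime $p$ with $\sqrt{n}/2\leq p\leq\sqrt{n}$. The last assertion follows.
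\end{proof}

\begin{thebibliography}{99}

\bibitem{AtiyahParticles}
M. Atiyah,
\emph{The geometry of classical particles},
Surveys in Differential Geometry \textbf{7}, International Press (2000), 1--15.

\bibitem{AtiyahConfigurations}
\bysame,
\emph{Configurations of points},
Phil. Trans. R. Soc. Lond. A \textbf{359} (2001), 1375--1387.

\bibitem{AtiyahBielawski}
M. Atiyah, R. Bielawski,
\emph{Nahm's equations, configuration spaces and flag manifolds},
Bull. Braz. Math. Soc. \textbf{33} (2002), 157--176.

\bibitem{AtiyahSutcliffe}
M. Atiyah, P. Sutcliffe,
\emph{The geometry of point particles},
Proc. R. Soc. Lond. A \textbf{458} (2002), 1089--1115.

\bibitem{BerryRobbins}
M. Berry, J. Robbins,
\emph{Indistinguishability for quantum particles: spin, statistics and the geometric phase},
Proc. R. Soc. Lond. A \textbf{453} (1997), 1771--1790.

\bibitem{BCLZ}
P. Blagojevi\'c, F. Cohen, W. L\"uck, G. Ziegler,
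\emph{On complex highly regular embeddings and the extended Vassiliev conjecture},
Int. Math. Res. Not. (2016), 6151--6199.

\bibitem{BLZ}
P. Blagojevi\'c, W. L\"uck, G. Ziegler,
\emph{Equivariant topology of configuration spaces},
J. Topol. \textbf{8} (2015), 414--456.

\bibitem{BlagojevicZiegler}
P. Blagojevi\'c, G. Ziegler,
\emph{Convex equipartitions via equivariant obstruction theory},
Israel J. Math. \textbf{200} (2014), 49--77.

\bibitem{Chisholm}
M. Chisholm,
\emph{$k$-regular mappings of $2^n$-dimensional Euclidean space},
Proc. Amer. Math. Soc. \textbf{74} (1979), 187--190.

\bibitem{Cohen}
F. Cohen,
\emph{The homology of $\mathcal{C}_{n+1}$-spaces, $n\geq 0$},
Lecture Notes in Mathematics \textbf{533}, Springer (1976), 207--351.

\bibitem{CCKN}
F. Cohen, R. Cohen, N. Kuhn, J. Neisendorfer,
\emph{Bundles over configuration spaces},
Pacific J. Math. \textbf{104} (1983), 47--54.

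\bibitem{CohenHandel}
F. Cohen, D. Handel,
\emph{$k$-regular embeddings of the plane},
Proc. Amer. Math. Soc. \textbf{72} (1978), 201--204.

\bibitem{Evens}
L. Evens,
\emph{A generalization of the transfer map in the cohomology of groups},
Trans. Amer. Math. Soc. \textbf{108} (1963), 54--65.

\bibitem{Fulton}
W. Fulton,
\emph{Intersection theory},
second edition, Springer, 1998.

\bibitem{FultonMacPherson}
W. Fulton, R. MacPherson,
\emph{Characteristic classes of direct image bundles for covering maps},
Ann. of Math. \textbf{125} (1987), 1--92.

\bibitem{Karasev}
R. Karasev,
\emph{The genus and the category of configuration spaces},
Topology Appl. \textbf{156} (2009), 2406--2415.

\bibitem{Malkoun}
J. Malkoun,
\emph{Constructions of $SU(2)$ and Weyl equivariant maps for all classical groups},
preprint \texttt{arXiv:1508.04076} (2015).

\bibitem{Nakaoka}
M. Nakaoka,
\emph{Homology of the infinite symmetric group},
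Ann. of Math. \textbf{73} (1961), 229--257.

\bibitem{Vassiliev}
V. Vassiliev,
\emph{Braid group cohomologies and algorithm complexity},
Funct. Anal. Appl. \textbf{22} (1988), 182--190.

\end{thebibliography}
\end{document}
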